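\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\,{\rm d}}

\title[Logarithmic differences]{The optimal form of the lemma on logarithmic differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: Primary 30D35, Secondary 31A05, 39A45}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We prove the lemma on logarithmic differences for meromorphic and $\delta$-subharmonic functions of arbitrary growth, in a form which is optimal up to an absolute constant. First, we show that the radii $r\leq R$ with $m(r,w(z+c)/w(z))>\eta T(r,w)$, $0<\eta\leq1$, have measure $O(|c|\eta^{-1}\log T(R,w))$. This raises the exponent $\delta<1/2$ of Zheng and Korhonen to $1$, and it yields the exact conditions for exceptional sets of zero density and of finite logarithmic measure. Second, we show that for entire functions the lemma is equivalent to $T(r+h,w)\sim T(r,w)$. Finally, we extend the difference Picard theorem to small positive hyper-type.
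\end{abstract}

\maketitle

\section{Introduction and Main Results}

When a difference equation such as $w(z+1)+w(z-1)=R(z,w)$ is studied by means of Nevanlinna theory, two relations between a meromorphic solution $w$ and its shift $w_c(z)=w(z+c)$ are needed. The shift invariance $T(r,w_c)\sim T(r,w)$ bounds the degree of $R$ in $w$ (\cite{AHH}). The lemma on logarithmic differences,
\begin{equation}\label{ldl}
m\left(r,\frac{w_c}{w}\right)=o(T(r,w)),
\end{equation}
leads to Clunie type theorems and to the second main theorem for differences (\cite{HK1,HK2}). Neither relation holds without a restriction on the growth. Indeed, for $\sigma,c>0$ and $w(z)=\exp(e^{\sigma z})$ we have
\begin{equation}\label{expexp}
m\left(r,\frac{w_c}{w}\right)=(e^{\sigma c}-1)T(r,w).
\end{equation}
In this paper we determine the size of the error term in (\ref{ldl}), the size of the exceptional set, and the exact condition under which (\ref{ldl}) holds. We use the standard notation of \cite{GO}, write $|E|$ for the Lebesgue measure of $E$, and set
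$$T(r)=T(r,w),\quad \gamma(r)=\frac{\log T(r)}{r},\quad
D(r,c)=m\left(r,\frac{w_c}{w}\right)+m\left(r,\frac{w}{w_c}\right).$$

For finite order, (\ref{ldl}) is due to Halburd and Korhonen \cite{HK1} and to Chiang and Feng \cite{CF}. Halburd, Korhonen and Tohge \cite{HKT} proved it for hyper-order less than one, and Korhonen, Tohge, Zhang and Zheng \cite{KTZZ} for $\gamma(r)\leq(\log r)^{-2-\varepsilon}$, in both cases outside a set of finite logarithmic measure. It is also shown in \cite{KTZZ} that the exceptional set can have infinite linear measure. Zheng and Korhonen \cite{ZK} reached minimal hyper-type.

\medskip
\noindent{\bf Theorem A.} {\sl Let $w$ be a non-constant meromorphic function, $0<\delta<1/2$ and $\varepsilon>0$. If $\liminf_{r\to\infty}\gamma(r)=0$, then
\begin{equation}\label{zk1}
m\left(r,\frac{w_c}{w}\right)\leq 436e(1+|c|)\Big(\min_{1\leq t\leq r}\gamma(t)\Big)^{\delta}T(r)
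\end{equation}
outside a set of zero lower density. Outside a set of finite logarithmic measure,
\begin{equation}\label{zk2}
m\left(r,\frac{w_c}{w}\right)\leq 436e(1+|c|)\big((\log\log T(r))^{1+\varepsilon}\gamma(r)\big)^{\delta}T(r).
\end{equation}
In particular, (\ref{ldl}) holds outside a set of finite logarithmic measure if $(\log r)^{1+\varepsilon}\gamma(r)\to0$.}
\medskip

Cao and Xu \cite{CX} extended (\ref{ldl}) for minimal hyper-type to several variables. As far as we know, Theorem A has not been sharpened in one variable; see \cite{CKL} for a recent use of it. However, (\ref{expexp}) suggests that the bound should be linear in $|c|\gamma(r)$. Our main result confirms this, with no hypothesis on the growth.

\begin{thm}\label{main}
Let $w$ be a non-constant meromorphic function. There exist $r_0\geq2$ and a measurable function $L:[r_0,\infty)\to(0,\infty]$ with the following properties.
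\begin{itemize}
\item[(1)] If $r\geq r_0$ and $0<|c|\leq\min\{r,1/L(r)\}$, then
$$D(r,c)\leq |c|L(r)T(r),\qquad T(r+|c|)-T(r)\leq|c|L(r)T(r).$$
\item[(2)] For $r_0\leq r_1<r_2$ and $\lambda>0$,
$$\big|\{r\in[r_1,r_2]:L(r)>\lambda\}\big|\leq\frac{900}{\lambda}\log\frac{eT(r_2)}{T(r_1)}.$$
\item[(3)] For $r_0\leq r<R$,
$$\int_{r_0}^rL(t)\dd t\leq200\log\frac{R\,T(R)}{R-r}+O(1),$$
where $O(1)$ does not depend on $r$ and $R$.
\end{itemize}
\end{thm}

Thus for $0<\eta\leq1$ we have
\begin{equation}\label{meas}
\big|\{t\in[1,r]:D(t,c)>\eta T(t)\}\big|\leq\frac{900|c|}{\eta}\log T(r)+O(1).
\end{equation}
For finite order this measure is $O(\log r)$. Moreover, if $\sigma=\liminf_{r\to\infty}\gamma(r)$ and $900\sigma|c|<1$, then
\begin{equation}\label{type}
\liminf_{r\to\infty}\frac{D(r,c)}{T(r)}\leq900\sigma|c|.
\end{equation}

To compare with Theorem A, we call $\omega(r)>0$ a \emph{bound outside $E$} if
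$$D(r,c)\leq|c|\,\omega(r)T(r)\quad\text{for all }r\notin E\text{ and }|c|\leq\min\{r,1/\omega(r)\}.$$

\begin{thm}\label{cor}
Let $w$ be a non-constant meromorphic function, and let $\phi$ and $\xi$ be positive non-decreasing functions on $(0,\infty)$.
\begin{itemize}
\item[(1)] If $\liminf_{r\to\infty}\gamma(r)=0$ and $K(r)\to\infty$, however slowly, then $K(r)\min_{r_0\leq t\leq r}\gamma(t)$ is a bound outside a set of zero lower density.
\item[(2)] If $\gamma(r)\to0$ and $\int_0^1{\rm d}t/\phi(t)<\infty$, then $\phi(\gamma(r))$ is a bound outside a set of zero upper density.
\item[(3)] If $\int_1^\infty{\rm d}t/\xi(t)<\infty$, then $\xi(\log T(r))/r$ is a bound outside a set of finite logarithmic measure.
\item[(4)] If
\begin{equation}\label{intcond}
\int_{r_0}^\infty\frac{\log T(r)}{r^2}\dd r<\infty,
\end{equation}
then some function $\omega(r)\to0$ is a bound outside a set of finite logarithmic measure.
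\end{itemize}
\end{thm}

Part (1) is (\ref{zk1}) with $\delta=1$, apart from the factor $K(r)$. Part (3) with $\xi(t)=t(\log t)^{1+\varepsilon}$ for large $t$ is (\ref{zk2}) with $\delta=1$. Condition (\ref{intcond}) is weaker than the corresponding conditions in \cite{HKT,KTZZ,ZK}. None of these statements can be improved.

\begin{thm}\label{sharp}
Let $\phi$, $\xi$ and $\psi$ be positive non-decreasing functions. In each of the following statements $w$ is entire and $q(r)=m(r,w_1/w)/T(r)$.
\begin{itemize}
\item[(1)] There is $w$ with $\gamma(r)\to0$ such that, for every constant $K$, we have $q(r)>K\gamma(r)$ on a set of positive lower density.
\item[(2)] If $\int_0^1{\rm d}t/\phi(t)=\infty$, there is $w$ with $\gamma(r)\to0$ such that $q(r)>\phi(\gamma(r))$ on a set of positive upper density.
\item[(3)] If $\int_1^\infty{\rm d}t/\xi(t)=\infty$, there is $w$ of finite order such that $q(r)>\xi(\log T(r))/r$ on a set of infinite logarithmic measure.
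\item[(4)] If $\psi(r)\geq5\log r$ and $\int_1^\infty\psi(r)r^{-2}\dd r=\infty$, there is $w$ with $\log T(r)\leq\psi(r)$ for large $r$ such that $q(r)\geq1/100$ on a set of infinite logarithmic measure.
\item[(5)] If $\log r\leq\psi(r)=o(r)$ and $0<\eta\leq1/100$, there is $w$ with $\log T(r)=O(\psi(r))$ such that
$$\limsup_{r\to\infty}\frac{|\{t\in[1,r]:q(t)\geq\eta\}|}{\log T(r)}\geq\frac1{800\eta}.$$
\end{itemize}
\end{thm}

Two remarks are in order. It is also stated in \cite{ZK} that the exceptional set in (\ref{zk1}) has zero upper density when $\gamma(r)\to0$. With the minimum in the bound this is not correct (Example \ref{exmin}). Theorem \ref{cor}(2) is the appropriate replacement, and it retains the consequence (\ref{ldl}). Next, we have not determined the best absolute constant. In view of (\ref{expexp}), one might expect $\liminf m(r,w_c/w)/T(r)\leq e^{\sigma|c|}-1$ in place of (\ref{type}). Example \ref{exconst} shows that this is false.

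We now turn to estimates without an exceptional set. They hold in both directions.

\begin{thm}\label{two}
Let $w$ be a non-constant meromorphic function. If $r_0\leq r<R$ and $0<|c|\leq\min\{r,(R-r)/2\}$, then
\begin{equation}\label{upper}
D(r,c)\leq200\,\frac Rr\,\frac{|c|}{R-r}\log\left(\frac{R-r}{|c|}\right)T(R).
\end{equation}
For all $r\geq1$ and $h>0$,
\begin{equation}\label{lower}
T(r+h/2)-T(r)\leq3\sup_{|c|=h}m\left(r,\frac{w_c}{w}\right)+\frac{3h}{r}n(r+h,w).
\end{equation}
\end{thm}

An estimate like (\ref{upper}), with $\log r$ as the logarithmic factor, follows from \cite[Lemma 8.2]{HKT} and is used in \cite{KTZZ}. The proof of Theorem A contains one of the order $(R-r)^{-1/2}T(R)$. If $w$ is entire, then letting $h\to0$ in (\ref{lower}) shows that any $L$ satisfying the first inequality of Theorem \ref{main}(1) has $L\geq T'/(6T)$ almost everywhere. Hence $\int_{r_0}^rL\geq\frac16\log T(r)-O(1)$ for \emph{every} entire function, which should be compared with Theorem \ref{main}(3).

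\begin{thm}\label{equiv}
Let $w$ be a non-constant meromorphic function and $G\subset[1,\infty)$ an unbounded set. As $r\to\infty$ in $G$, the following are equivalent:
\begin{itemize}
\item[(1)] $T(r+h)\sim T(r)$ for every $h>0$;
\item[(2)] $\sup_{|c|\leq h}m(r,w_c/w)=o(T(r))$ and $n(r+h,w)=o(rT(r))$ for every $h>0$.
\end{itemize}
\end{thm}

In particular, an entire function satisfies (\ref{ldl}) locally uniformly in $c$, with no exceptional set, if and only if $T(r+1)\sim T(r)$. This is Valiron's condition for the deficiencies to be independent of the origin (see \cite{KTZZ}).

Following \cite{ZK}, we work with $\delta$-subharmonic functions, so that the estimates apply to holomorphic curves as well. We start from the Poisson--Jensen formula, as the earlier proofs do. The new step is a bound for the difference of the Green function which is linear in $|c|$ and has an integrable singularity in $r$. The corresponding idea for derivatives, integrating $|w'/w|$ over annuli, is known; see for example \cite{CHR}.

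\section{Shift Invariance and the Difference of a Logarithm}

Let $u$ be $\delta$-subharmonic on $\mathbb{C}$, with Riesz charge $\frac1{2\pi}\Delta u=\mu^+-\mu^-$, and put $|\mu|=\mu^++\mu^-$. Outside a polar set we have $u=u_1-u_2$, where $u_1$ and $u_2$ are subharmonic with Riesz measures $\mu^+$ and $\mu^-$. We refer to \cite{Ransford} for the potential theory used below. Let $\M_r$ denote the mean value over $|z|=r$. For $r\geq1$ set
$$n_s(r,u)=\mu^-(\{|z|\leq r\}),\qquad N_s(r,u)=\int_1^r\frac{n_s(t,u)}{t}\dd t,$$
$$m_s(r,u)=\M_ru^+,\qquad T_s(r,u)=m_s(r,u)+N_s(r,u).$$
By Jensen's formula, $T_s(r,u)=\M_r\max\{u_1,u_2\}-\M_1u_2$. Hence $T_s$ is non-decreasing and convex in $\log r$, and $T_s(r,u)-T_s(r,-u)$ is constant. We write $D(r,c)=\M_r|u_c-u|$. For $u=\log|w|$ this agrees with Section 1, and $T_s(r,u)$ differs from $T(r,w)$ by a constant.

Let $2\leq r<R$ and $|a|<R$. We use the variables
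$$x=\log\frac Rr,\qquad y=y(a)=\log\frac{R}{\max\{1,|a|\}}.$$
Then
\begin{equation}\label{mass}
A(R):=\M_R|u|+\int_{|a|<R}y(a)\dd|\mu|(a)=2T_s(R,u)+O(1).
\end{equation}
The Green function of the disk $|z|<R$ is
$$g_a(z)=-\log|b_a(z)|,\qquad b_a(z)=\frac{R(z-a)}{R^2-\bar az}.$$
We shall also use the following observation. If $\theta\in[-\pi,\pi]$ is the angle between $z$ and $a$, and $|z|=r$, then $|z-a|\geq r|\theta|/\pi$. Hence, for non-increasing $F\geq0$,
\begin{equation}\label{rearr}
\M_rF(|z-a|)\leq\frac1r\int_0^\infty F(t)\dd t.
\end{equation}

\begin{lem}\label{green}
Let $0<|c|\leq\min\{r,(R-r)/2\}$ and $X(z)=g_a(z)-g_a(z+c)$. Then
\begin{align}
\M_r|X|&\leq\frac{|c|y}{r}\bigg(\frac2x+\frac{4}{\sqrt{|x^2-y^2|}}\bigg),\label{g1}\\
\M_r|X|&\leq\frac{90|c|y}{rx}\log\frac{R-r}{|c|}.\label{g2}
\end{align}
\end{lem}

\begin{proof}
Put $s=|a|$. Since $|X|=2X^+-X$, it suffices to estimate $\M_rX^+$ and $-\M_rX$ from above. A direct computation gives
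$$\frac{b_a(z+c)}{b_a(z)}=1+\frac{c(R^2-s^2)}{(z-a)(R^2-\bar a(z+c))}.$$
For $|z|=r$ we have $|R^2-\bar az|\geq R(R-r)\geq2s|c|$. Therefore
\begin{equation}\label{kappa}
X^+\leq\log(1+2|c|\kappa),\qquad\kappa(z)=\frac{R^2-s^2}{|z-a||R^2-\bar az|}.
\end{equation}
Let $y_0=\log(R/s)$, the case $s=0$ being understood as a limit. By the Cauchy--Schwarz inequality and the monotonicity of $(\sinh t)/t$,
\begin{align*}
r\M_r\kappa&\leq\frac{r(R^2-s^2)}{\sqrt{|r^2-s^2|(R^4-r^2s^2)}}\\
&=\frac{\sinh y_0}{\sqrt{|\sinh^2x-\sinh^2y_0|}}\leq\frac{y_0}{\sqrt{|x^2-y_0^2|}}.
\end{align*}
If $s\geq1$, then $y_0=y$. If $s<1$, then $y_0>y>x$, and the last expression increases when $y_0$ is replaced by $y$. Thus
\begin{equation}\label{plus}
\M_rX^+\leq\frac{2|c|y}{r\sqrt{|x^2-y^2|}}.
\end{equation}

The mean of $X$ can be computed exactly:
$$-\M_rX=\log\frac{|R^2-\bar ac|\max\{r,s\}}{R^2\max\{r,|a-c|\}}.$$
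If $s\leq r$, this is at most $s|c|/R^2\leq|c|/r$, and $y\geq x$. If $s>r$, then $y=y_0<x$ and $\max\{r,|a-c|\}\geq s/2$, while
$$s|R^2-\bar ac|=|aR^2-s^2c|\leq R^2|a-c|+(R^2-s^2)|c|.$$
Since $2r\sinh x\leq R$, it follows in this case that
$$-\M_rX\leq\frac{2|c|(R^2-s^2)}{R^2s}=\frac{4|c|\sinh y}{R}\leq\frac{2|c|\sinh y}{r\sinh x}.$$
In both cases, therefore,
\begin{equation}\label{signed}
-\M_rX\leq\frac{2|c|y}{rx}.
\end{equation}
Now (\ref{g1}) follows from (\ref{plus}) and (\ref{signed}).

To prove (\ref{g2}), set $d=R-r$ and $\ell=\log(d/|c|)\geq\log2$. If $y\notin[x/2,2x]$, then (\ref{g1}) gives $\M_r|X|\leq7|c|y/(rx)$, which suffices. Let $x/2\leq y\leq2x$. Then $R-s\leq2d$. Indeed, for $s\geq1$ this follows from $1-e^{-2x}\leq2(1-e^{-x})$, and for $s<1$ from $R\geq r^2\geq2r$. Since $|R^2-\bar az|\geq R\max\{R-s,|z-a|\}$, we obtain
$$\kappa\leq\min\left\{\frac2{|z-a|},\frac{4d}{|z-a|^2}\right\}.$$
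By (\ref{kappa}) and (\ref{rearr}),
$$r\M_rX^+\leq\int_0^d\log\Big(1+\frac{4|c|}t\Big)\dd t+\int_d^\infty\frac{8|c|d}{t^2}\dd t\leq|c|(12+4\ell).$$
Using $1\leq2y/x$ and (\ref{signed}), we get $\M_r|X|\leq(50+16\ell)|c|y/(rx)$. This implies (\ref{g2}).
\end{proof}

\begin{thm}\label{point}
Let $u$ be $\delta$-subharmonic on $\mathbb{C}$, $2\leq r<R$ and $0<|c|\leq\min\{r,(R-r)/2\}$. Then
\begin{align}
D(r,c)&\leq\frac{|c|}r\bigg(\frac{2A(R)}x+4\int_{|a|<R}\frac{y\dd|\mu|(a)}{\sqrt{|x^2-y^2|}}\bigg),\label{p1}\\
D(r,c)&\leq\frac{90|c|A(R)}{rx}\log\frac{R-r}{|c|}.\label{p2}
\end{align}
\end{thm}

\begin{proof}
Let $P(z,\zeta)={\rm Re}\,\frac{\zeta+z}{\zeta-z}$ with $|\zeta|=R$. For $|z|=r$ we have $|\zeta-z-c|\geq|\zeta-z|/2$, so that
$$|P(z+c,\zeta)-P(z,\zeta)|\leq\frac{2R|c|}{|\zeta-z||\zeta-z-c|}\leq\frac{4R|c|}{|\zeta-z|^2}.$$
The mean of the right side over $|z|=r$ equals
$$\frac{4R|c|}{R^2-r^2}=\frac{2|c|}{r\sinh x}\leq\frac{2|c|}{rx}.$$
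Subtract the Poisson--Jensen formulas for $u(z+c)$ and $u(z)$ in the disk $|z|<R$. By Fubini's theorem,
$$D(r,c)\leq\frac{2|c|}{rx}\M_R|u|+\int_{|a|<R}\M_r|g_a(z)-g_a(z+c)|\dd|\mu|(a).$$
It remains to apply Lemma \ref{green}.
\end{proof}

The converse estimate comes from the same formula in a small disk.

\begin{thm}\label{conv}
Let $u$ be $\delta$-subharmonic on $\mathbb{C}$, $r\geq1$ and $h>0$. Then
$$T_s(r+h/2,u)-T_s(r,u)\leq3\sup_{|c|=h}m_s(r,u_c-u)+\frac{3h}rn_s(r+h,u).$$
\end{thm}

\begin{proof}
The Riesz charge of $u^+=\max\{u_1,u_2\}-u_2$ is at least $-\mu^-$. Let $z=re^{i\theta}$ and $z'=(r+h/2)e^{i\theta}$. Apply the Poisson--Jensen formula to $u^+$ at $z'$, in the disk with center $z$ and radius $h$. The Poisson kernel at $z'$ has mean $1$ and is at most $3$, and the Green function is at most $\log(2h/|z'-a|)$. Since $u^+(z+c)-u^+(z)\leq(u(z+c)-u(z))^+$, we have for almost all $\theta$
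\begin{align*}
u^+(z')-u^+(z)\leq{}&\frac3{2\pi}\int_0^{2\pi}\big(u(z+he^{i\varphi})-u(z)\big)^+\dd\varphi\\
&+\int_{|a|\leq r+h}\log^+\frac{2h}{|z'-a|}\dd\mu^-(a).
\end{align*}
By (\ref{rearr}), the mean in $\theta$ of the last term is at most $(2h/r)n_s(r+h,u)$. Take means in $\theta$, and add the inequality $N_s(r+h/2,u)-N_s(r,u)\leq\frac h{2r}n_s(r+h,u)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{two} and \ref{equiv}]
Take $u=\log|w|$. By (\ref{mass}) we have $A(R)\leq\frac{20}9T(R)$ for large $R$. As $x\geq(R-r)/R$, (\ref{upper}) follows from (\ref{p2}). Inequality (\ref{lower}) is Theorem \ref{conv}, and it shows that (2) implies (1) in Theorem \ref{equiv}.

Assume (1), fix $M\geq3h$, and put $R=r+M$. By (\ref{upper}), and because $n(r+h,w)\log\frac{r+M}{r+h}\leq T(r+M)+O(1)$, we have along $G$
$$\limsup\ \sup_{|c|\leq h}\frac{D(r,c)}{T(r)}\leq\frac{200h}M\log\frac Mh,\qquad\limsup\frac{n(r+h,w)}{rT(r)}\leq\frac1{M-h}.$$
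Letting $M\to\infty$ gives (2).
\end{proof}

\section{The Exceptional Sets}

Theorems \ref{main} and \ref{cor} are special cases of the following result.

\begin{thm}\label{sub}
Let $u$ be $\delta$-subharmonic on $\mathbb{C}$. Let $T$ be an unbounded non-decreasing function on $[1,\infty)$, convex in $\log r$, such that $T_s(r,u)\leq T(r)+O(1)$. Then the assertions of Theorems \ref{main} and \ref{cor} hold with this $T$ and with $D(r,c)=\M_r|u_c-u|$.
\end{thm}

For a holomorphic curve $[f_0:\dots:f_n]$ one may take $u=\log|f_i/f_j|$ and let $T$ be the Cartan characteristic.

\begin{proof}
For large $r$ the function $T$ is continuous and strictly increasing. Define $R_k$ by $T(R_k)=2^k$ for $k\geq k_0$. Here $k_0\geq2$ is so large that $r_0:=R_{k_0}\geq2$ and $A(R)\leq\frac{20}9T(R)$ for $R\geq r_0$. For $r\in I_k:=[R_k,R_{k+1})$ we use Theorem \ref{point} with $R=R_{k+2}$, so that $A(R)\leq9\cdot2^k$.

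For $y>0$ set
$$\chi_y(x)=\bigg(\frac1{\sqrt{|x^2-y^2|}}-\frac1x\bigg)^+.$$
This function vanishes for $x\leq y/\sqrt2$, and
$$\int_0^\infty\chi_y(x)\dd x=\frac\pi4+\frac{\log2}2<1.133.$$
Hence the function
$$\Psi_k(x)=2^{2-k}\int_{|a|<R}\chi_{y(a)}(x)\,y(a)\dd|\mu|(a)$$
satisfies $\int_0^\infty\Psi_k(x)\dd x\leq41$. Define
$$L(r)=\frac1r\left(\frac{54}x+\Psi_k(x)\right),\qquad x=\log\frac{R_{k+2}}r,\quad r\in I_k.$$

\emph{Theorem \ref{main}(1).} If $|c|L(r)\leq1$, then $|c|\leq rx/54\leq(R-r)/54$. So (\ref{p1}) applies and gives
$$D(r,c)\leq\frac{|c|}r\left(\frac{6A(R)}x+2^k\Psi_k(x)\right)\leq|c|L(r)T(r).$$
By convexity,
$$T(r+|c|)-T(r)\leq\frac{\log(1+|c|/r)}{x}(T(R)-T(r))\leq\frac{3|c|}{rx}T(r),$$
which gives the second inequality.

\emph{Theorem \ref{main}(2).} If $r\in I_k$ and $L(r)>\lambda$, then $rx<81/\lambda$ or $\Psi_k(x)/r>\lambda/3$. Since
$$rx\geq\frac{r(R-r)}R\geq\frac12\min\{r,R-r\},$$
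the first alternative holds on a set of measure at most $324/\lambda$. Since $|{\rm d}x|={\rm d}r/r$, the second holds on a set of measure at most $123/\lambda$. Thus
\begin{equation}\label{weak}
|\{r\in I_k:L(r)>\lambda\}|\leq450/\lambda.
\end{equation}
The number of intervals $I_k$ which meet $[r_1,r_2]$ is at most
$$2+\log_2\frac{T(r_2)}{T(r_1)}\leq2\log\frac{eT(r_2)}{T(r_1)},$$
and (2) follows. Similarly, $rL(r)>\lambda$ implies that $x<81/\lambda$ or $\Psi_k(x)>\lambda/3$, so that
\begin{equation}\label{weaklog}
\int_{\{r\in I_k:\,rL(r)>\lambda\}}\frac{{\rm d}r}r\leq\frac{204}\lambda.
\end{equation}

\emph{Theorem \ref{main}(3).} Here $R>r$ is arbitrary, as in the statement. Let $\ell_k=\log(R_{k+1}/R_k)$ and $d_k=\ell_k+\ell_{k+1}$. Convexity gives $\ell_{k+1}\leq2\ell_k$. Hence $d_{k+1}\leq3\ell_{k+1}$, and
$$\int_{I_k}\frac{{\rm d}t}{t\log(R_{k+2}/t)}=\log\frac{d_k}{\ell_{k+1}}\leq\log\frac{3d_k}{d_{k+1}}.$$
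Let $r\in I_n$ and $x=\log(R_{n+2}/r)$. The corresponding integral over $[R_n,r]$ is $\log(d_n/x)$. The sum telescopes, and we get
$$\int_{r_0}^rL(t)\dd t\leq54\Big(n\log3+\log d_{k_0}+\log\frac1x\Big)+41n.$$
We claim that $x\geq\log(R/r)/T(R)$. This is clear if $R\leq R_{n+2}$. Otherwise convexity gives
$$\frac1x\leq\frac{T(R_{n+2})-T(r)}x\leq\frac{T(R)-T(r)}{\log(R/r)},$$
as claimed. Thus $1/x\leq R\,T(R)/(R-r)$. Since $n\leq\log_2T(R)$ and $54+(54\log3+41)/\log2<200$, we obtain (3).

We turn to Theorem \ref{cor}. Any $\omega$ is a bound outside the union of $(0,r_0)$ and $E=\{r\geq r_0:L(r)>\omega(r)\}$, so it suffices to estimate $E$.

\emph{Theorem \ref{cor}(1).} We may assume $K$ measurable, replacing it by $\inf_{t\geq r}K(t)$. There are $b_n\to\infty$ with $\gamma(b_n)=\min_{r_0\leq t\leq b_n}\gamma(t)$. Given $M$, choose $r_1\geq r_0$ such that $K\geq M$ on $[r_1,\infty)$. Then $\omega\geq M\gamma(b_n)$ on $[r_1,b_n]$, and Theorem \ref{main}(2) gives $|E\cap[r_1,b_n]|\leq900b_n/M$. As $M$ is arbitrary, $E$ has zero lower density.

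\emph{Theorem \ref{cor}(2).} On $I_k\cap[r_0,b]$ we have $\gamma(r)\geq(k\log2)/b$. By (\ref{weak}),
$$|E\cap[r_0,b]|\leq\sum_{1\leq k\leq\log_2T(b)}\frac{450}{\phi((k\log2)/b)}\leq\frac{450b}{\log2}\int_0^{\gamma(b)}\frac{{\rm d}t}{\phi(t)}=o(b).$$

\emph{Theorem \ref{cor}(3).} By (\ref{weaklog}), $\int_E{\rm d}r/r\leq\sum_k204/\xi(k\log2)<\infty$.

\emph{Theorem \ref{cor}(4).} By (\ref{intcond}),
$$\sum_k\frac1{R_k}=\int_{r_0}^\infty\frac{\#\{k:R_k\leq r\}}{r^2}\dd r<\infty.$$
Choose positive $\lambda_k\to0$ with $\sum1/(\lambda_kR_k)<\infty$, and put $\omega=\lambda_k$ on $I_k$. Then (\ref{weak}) gives $\int_E{\rm d}r/r\leq\sum450/(\lambda_kR_k)<\infty$.
\end{proof}

\section{Examples}

Theorem \ref{sharp} rests on one construction. A product of this form is used in \cite{ZK} to show that an exceptional set is necessary. We choose the exponents so as to prescribe the growth.

\begin{lem}\label{constr}
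Let $J_j=[\alpha_j,\beta_j]$ be intervals with disjoint interiors and $\alpha_j\to\infty$. Let $0<\tau_j\leq1$ satisfy $\tau_j|J_j|\geq2\log\beta_j$, and set $\Lambda(r)=\sum_j\tau_j|J_j\cap[0,r]|$. Then there is a transcendental entire function $w$ such that, for all large $r$,
$$\log T(r)\leq\Lambda(r)+4\log r,$$
and $m(r,w_1/w)\geq\tau_jT(r)/100$ whenever $r$ lies in the right half of $J_j$.
\end{lem}

\begin{proof}
Let $\nu_k=\lceil k^3e^{\Lambda(k)}\rceil$ for $k\geq0$, and $n_k=\nu_k-\nu_{k-1}$. Then $n_k\geq k^2$. Set
$$w(z)=\prod_{k=1}^\infty\Big(1-\Big(\frac zk\Big)^{n_k}\Big),\qquad\Phi(r)=N\Big(r,\frac1w\Big)=\int_1^r\frac{\nu_{\lfloor t\rfloor}}t\dd t.$$
For $|z|=t$ we can write
$$\log|w(z)|=\Phi(t)+\sum_k\log|1-\zeta_k|,\qquad|\zeta_k|=e^{-n_k|\log(t/k)|}.$$
We have $|\zeta_k|\leq e^{-t|t-k|/4}$ for $k\geq t/2$, and $|\zeta_k|\leq2^{1-k^2}k/t$ for $k<t/2$. Hence
$$\sum_k|\zeta_k|\leq2e^{-t\,{\rm dist}(t,\mathbb{Z})/4}+o(1).$$
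So for large $t$ we have $\log|w(z)|\leq\Phi(t)+3$, and also $\log|w(z)|\geq\Phi(t)-1$ if ${\rm dist}(t,\mathbb{Z})\geq t^{-1/2}$.

Put $F(t)=t^2e^{\Lambda(t)}$. Then $\nu_{\lfloor t\rfloor}/t\leq2F(t)$ for $t\geq1$. Since $\Lambda'\leq1$, we also have $\nu_{\lfloor t\rfloor}/t\geq F(t)/3$ for large $t$. In particular,
\begin{equation}\label{Tup}
T(r)\leq\Phi(r)+3\leq2r^2\int_0^re^{\Lambda(t)}\dd t+3\leq r^4e^{\Lambda(r)}.
\end{equation}

Let $z=re^{i\theta}$ with $|\theta|\leq\pi/3$. Then $|z+1|\geq r+1/2$ and $|z+1|=r+\cos\theta+O(1/r)$. Thus ${\rm dist}(|z+1|,\mathbb{Z})\geq|z+1|^{-1/2}$ except for a set of $\theta$ of measure $o(1)$. It follows that for large $r$
$$m\Big(r,\frac{w_1}w\Big)\geq\Big(\frac13-o(1)\Big)\Big(\Phi\Big(r+\frac12\Big)-\Phi(r)-4\Big)\geq\frac{F(r)}{20}.$$
If $r$ lies in the right half of $J_j$, then
$$\int_0^re^{\Lambda(t)}\dd t\leq e^{\Lambda(r)}\Big(\alpha_je^{-\tau_j|J_j|/2}+\frac1{\tau_j}\Big)\leq\frac{2e^{\Lambda(r)}}{\tau_j}.$$
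Then (\ref{Tup}) gives $T(r)\leq5F(r)/\tau_j$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
In each case we apply Lemma \ref{constr}. All sequences start from a sufficiently large index, and we call $\tau$ the slope of the corresponding interval.

(1) In $[4^j,2\cdot4^j]$ place disjoint intervals of length $4^{j-i}$ and slope $2^{i-j}$, for $1\leq i\leq j/4$. Then $\Lambda(r)\leq2\sqrt r$, so that $\gamma(r)\leq3r^{-1/2}$ for large $r$. On the right halves of the intervals with a fixed $i$ we have $q(r)\geq2^i\gamma(r)/300$. These halves form a set of positive lower density.

(2) Put $\tau_i=200\phi(2^{1-i})$. Then $\tau_i\to0$ and $\sum2^{-i}/\tau_i=\infty$. For each $j$ choose $i_j\geq j$ with $\sum_{i=j}^{i_j}2^{-i}/\tau_i\geq1$. Starting at a point $a_j$, place consecutive intervals of length $a_j2^{-i}/\tau_i$ and slope $\tau_i$, in the order $i=i_j,i_j-1,\dots,j$. They fill an interval $[a_j,b_j]$, where $b_j/a_j\geq2$ does not depend on $a_j$. Take $a_j>b_{j-1}$ so large that $\Lambda(a_j)+4\log b_j\leq2^{-i_j}a_j$.

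Then the lemma applies. On the interval with index $i$ we have $\log T(r)\leq2^{1-i}a_j$, and so $\gamma(r)\leq2^{1-i}$. Hence $q(r)\geq2\phi(\gamma(r))$ on the right halves, which have upper density at least $1/4$. Also $\gamma(r)\leq2^{1-j}+4(\log r)/r$ on $[a_j,a_{j+1}]$, so that $\gamma(r)\to0$.

(3) Put
$$a_i=\exp(2^i/10),\quad\tau_i=\frac{200\max\{\xi(2^{i+2}),2^i\}}{a_i},\quad J_i=[a_i,a_i+2^i/\tau_i].$$
Then $J_i\subset[a_i,2a_i]$ and $\sum|J_i|/a_i=\infty$. Discard the indices with $\tau_i>1$. For them $|J_i|/a_i<2^i/a_i$, so the remaining series still diverges. For $a_i\leq r<a_{i+1}$ we have $\Lambda(r)\leq2^{i+1}\leq20\log r$, so $w$ has finite order. On $J_i$ we have $\log T(r)\leq2^{i+2}$. Hence $q(r)\geq2\xi(\log T(r))/r$ on the right halves, which have infinite logarithmic measure.

(4) Put
$$l_j=\min\Big\{2^j,\frac{\psi(2^j)-\psi(2^{j-1})}5\Big\},\qquad J_j=[2^j,2^j+l_j],\qquad\tau_j=1.$$
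Summation by parts gives $\sum2^{-j}(\psi(2^j)-\psi(2^{j-1}))=\infty$, and hence $\sum2^{-j}l_j=\infty$. This persists after we discard the indices with $l_j<2(j+1)$. The lemma now applies, and $\Lambda(r)\leq\psi(r)/5$. The assertion follows.

(5) Let all slopes equal $\tau=100\eta$. Choose $a_j$ with $a_{j+1}>2a_j$, $\psi(a_{j+1})\geq2\psi(a_j)$ and $l_j:=4\psi(a_j)/\tau\leq a_j$, and put $J_j=[a_j,a_j+l_j]$. Then $\Lambda(r)\leq8\psi(a_j)$ for $a_j\leq r<a_{j+1}$. Hence $\log T(r)=O(\psi(r))$ and $\log T(a_j+l_j)\leq16\psi(a_j)$. We have $q\geq\eta$ on the right half of $J_j$, whose length is $\psi(a_j)/(50\eta)$.
\end{proof}

\begin{exa}\label{exmin}
Take $J_j=[a_j,2a_j]$ and $\tau_j=1/j$, where $a_j\geq e^j$ increases so fast that $\Lambda(a_j)\leq\log a_j$. Then $\gamma(r)\to0$ and $\gamma(a_j)\leq5(\log a_j)/a_j$. For every $\delta>0$ the right side of (\ref{zk1}), with $c=1$, is therefore at most $o(1/j)T(r)$ on $J_j$. But $m(r,w_1/w)\geq T(r)/(100j)$ on the right half of $J_j$. So (\ref{zk1}) fails on a set of upper density at least $1/4$.
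\end{exa}

\begin{exa}\label{exconst}
There is an entire function $w$ with $\limsup_{r\to\infty}\gamma(r)\leq1$ such that
$$\liminf_{r\to\infty}\frac{m(r,w_c/w)}{T(r,w)}>e^c-1\qquad\text{for }0<c<4\pi.$$

In this example $z=x+iy$ and $t=(x+\sqrt3y)/2$. The function $u(z)=e^x(1+\cos t)$ is non-negative, and it is subharmonic since $\Delta u=e^x(1-\sin t)$. We have $u_c-u=e^xH(t)$, where
$$H(t)=e^c-1+{\rm Re}\big((e^{c+ic/2}-1)e^{it}\big).$$
Since $|e^{c+ic/2}-1|>e^c-1$, the function $H$ changes sign. Hence the mean of $H^+$ over a period exceeds $e^c-1$.

On the arc $z=re^{is/\sqrt r}$, $|s|\leq M$, we have
$$x=r-\frac{s^2}2+o(1),\qquad t=\frac r2+\frac{\sqrt{3r}}2s-\frac{s^2}4+o(1).$$
Laplace's method and the Riemann--Lebesgue lemma show that, for every continuous $2\pi$-periodic function $f$,
\begin{equation}\label{lap}
\sqrt{2\pi r}\,e^{-r}\M_r\big(e^xf(t)\big)\to\frac1{2\pi}\int_0^{2\pi}f(t)\dd t.
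\end{equation}
The contribution of $|s|>M$ to the left side is uniformly small for large $M$.

Put $\rho=2/\sqrt3$. Then $u(z)=v(e^{z/\rho})$, where
$$v(\zeta)=|\zeta|^\rho\Big(1+\cos\Big(\arg\zeta+\frac{\log|\zeta|}{\sqrt3}\Big)\Big)$$
is subharmonic in $\mathbb{C}$. By Yulmukhametov's theorem \cite{Yul}, for any subharmonic $v$ of finite order there is an entire $g$ with $\log|g(\zeta)|=v(\zeta)+O(\log|\zeta|)$ as $\zeta\to\infty$ outside a union of disks with finite sum of radii. Let $w(z)=g(e^{z/\rho})$.

Every large $\zeta$ is the center of a circle of radius at most $1$ which misses these disks, and $|\nabla v|=O(|\zeta|^{\rho-1})$. By the maximum principle, $\log^+|w|\leq u+\varepsilon e^x+C_\varepsilon$ in $\mathbb{C}$ for each $\varepsilon>0$. So (\ref{lap}) gives $\limsup\sqrt{2\pi r}\,e^{-r}T(r,w)\leq1$.

On the arc above, $e^{(z+c)/\rho}$ has modulus comparable to $e^{r/\rho}$, and the derivative of its argument in $s$ is comparable to $\sqrt r$. It therefore lies in the exceptional disks only for a set of $s$ of measure $o(1)$. For the other $s$ we have $\log|w_c/w|\geq e^xH(t)-o(e^r)$. Letting $r\to\infty$ and then $M\to\infty$, we obtain from (\ref{lap})
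$$\liminf_{r\to\infty}\sqrt{2\pi r}\,e^{-r}m\Big(r,\frac{w_c}w\Big)\geq\frac1{2\pi}\int_0^{2\pi}H^+(t)\dd t>e^c-1.$$
This proves the assertion.
\end{exa}

\section{Clunie and Picard Type Theorems}

Theorem \ref{main} can be inserted into the usual arguments of difference Nevanlinna theory. We give two instances. The first is a quantitative form of the Clunie type theorem of \cite{HK1}.

\begin{thm}
Let $w$ be a transcendental meromorphic solution of $w^nP(z,\vec w)=Q(z,\vec w)$, where $P$ and $Q$ are polynomials in $\vec w=(w,w_{c_1},\dots,w_{c_p})$ with rational coefficients and $\deg_{\vec w}Q\leq n$. Put $d=\max\{n,\deg_{\vec w}P\}$. Then
$$m(r,P(z,\vec w))\leq d\sum_{j=1}^p|c_j|\,L(r)T(r)+O(\log r)$$
for all large $r$ with $L(r)\max_j|c_j|\leq1$. In particular, under (\ref{intcond}) we have $m(r,P(z,\vec w))=o(T(r))$ outside a set of finite logarithmic measure.
\end{thm}

\begin{proof}
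Let $B=\max\{1,|w_{c_1}/w|,\dots,|w_{c_p}/w|\}$. For some $N$ and all large $|z|$ we have $|P|\leq|z|^NB^d$. This is immediate where $|w|\leq1$, and it follows from $P=Q/w^n$ where $|w|>1$. Hence $m(r,P)\leq d\sum_jm(r,w_{c_j}/w)+O(\log r)$. Now apply Theorems \ref{main}(1) and \ref{cor}(4).
\end{proof}

A value $a\in\mathbb{C}\cup\{\infty\}$ has a \emph{forward invariant preimage} if every $a$-point of $w$ is an $a$-point of $w_c$ of at least the same multiplicity. A function with three such values is $c$-periodic if it has finite order \cite{HK2}, hyper-order less than one \cite{HKT}, or minimal hyper-type \cite{CX,ZK}. In fact there is a gap.

\begin{thm}
Let $w$ be a meromorphic function for which three distinct values have forward invariant preimages. If $w_c\not\equiv w$, then
$$\liminf_{r\to\infty}\frac{\log T(r,w)}r\geq\frac1{7200|c|}.$$
\end{thm}

\begin{proof}
We may assume that the values are $0$, $1$ and $\infty$. Suppose that the lower limit $\sigma$ is smaller, and choose $\lambda$ with $1800\sigma<\lambda<1/(4|c|)$. Apply Theorem \ref{sub} to $\log|w|$ and to $\log|w-1|$, both with $T(r)=T(r,w)$. By Theorem \ref{main}(2), there is a sequence of $r\to\infty$ on which both functions $L$ are at most $\lambda$.

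Let $f=w_c/w$ and $g=(w_c-1)/(w-1)$. Forward invariance gives $N(r,f)=N(r,w_c)-N(r,w)$. Since $m(r,w)-m(r,w_c)\leq m(r,w/w_c)$, we have
$$T(r,f)\leq D(r,c)+T(r,w_c)-T(r).$$
It is known that $T(r,w_c)\leq(1+o(1))T(r+|c|)$ as $r\to\infty$ (\cite{GO}; see also \cite{KTZZ}). So on our sequence Theorem \ref{main}(1) yields
$$T(r,f)\leq(2|c|\lambda+o(1))T(r).$$
The same bound holds for $g$. As $w_c\not\equiv w$, we have $g\not\equiv1$ and $1/w=1-(f-1)/(g-1)$. Therefore
$$T(r)\leq T(r,f)+T(r,g)+O(1)\leq(4|c|\lambda+o(1))T(r),$$
which is a contradiction.
\end{proof}

The function $w(z)=\exp(2^z)$ satisfies $w_1=w^2$, so the constant $1/7200$ cannot be replaced by any number larger than $\log2$. We do not know its best value.

\end{document}
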